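\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{,}{,}
\allowdisplaybreaks

\newcommand{\T}{\mathbb{T}}
\newcommand{\To}{\mathbb{T}^{\circ}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\zm}{\mu_{z,z'}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Wright--Fisher construction and stochastic equations\\ for diffusions on the Thoma simplex}
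\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the diffusions of Borodin and Olshanski on the Thoma simplex are, for every value of the Jack parameter, limits of finite-type Wright--Fisher diffusions with two marks and a logarithmic interaction. At equilibrium this represents the $z$-measures as limits of laws with elementary densities, in analogy with Kingman's construction of the Poisson--Dirichlet distribution. We prove that under a $z$-measure the coordinates decay geometrically, at an explicit rate which depends on whether the Jack parameter is rational. We then characterize the diffusion as the unique solution of an infinite system of stochastic equations for its coordinates, and show that the skew-product lift of this system has a unique strong solution. The coordinates sum to one at all positive times, and we determine exactly which faces with vanishing coordinates are visited.
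\end{abstract}

\noindent\textbf{Keywords}: infinite-dimensional stochastic differential equation; Jack parameter; log-gas; skew-product representation; Thoma simplex; Wright--Fisher diffusion; $z$-measure.

\medskip
\noindent\textbf{MSC 2020}: Primary 60J60; Secondary 60H10, 60C05, 92D25.

\section{Introduction}

\subsection{Diffusions on the Kingman and Thoma simplices}\label{sec:background}

The Poisson--Dirichlet diffusion of \cite{EK81} models the ranked frequencies $x_1\ge x_2\ge\cdots$ of infinitely many neutral types, and it is understood in concrete terms. It is a limit of ranked Wright--Fisher (WF) diffusions, and its generator is a differential operator in the frequencies. Its stationary law $\mathrm{PD}(\theta)$ is a limit of ranked Dirichlet laws, and under it $x_k^{1/k}\to e^{-1/\theta}$ \citep{K75}. The frequencies sum to one at all positive times, and states with finitely many types are visited if and only if $\theta<1$ \citep{S91}. For the two-parameter diffusion of \cite{P09}, a WF construction is due to \cite{Cea17}, and the corresponding path properties to \cite{E14} and \cite{FS10}.

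Much less is known about the analogous processes on the \emph{Thoma simplex}
\[
\T:=\Big\{s=(x,y):\ x_1\ge x_2\ge\cdots\ge0,\ \ y_1\ge y_2\ge\cdots\ge0,\ \ \gamma(s):=1-\sum_{i\ge1}(x_i+y_i)\ge0\Big\},
\]
which is compact in the product topology. They were obtained by \cite{BO09} and \cite{O10} as limits of Markov chains on Young diagrams, and depend on a \emph{Jack parameter} $\vt>0$ and on two complex numbers $z,z'$. Let $\Lambda$ be the closure of $\Z+\vt\Z$ in $\R$. We call $(z,z')$ \emph{admissible} if
\begin{equation}\label{adm}
Q(v):=(z+v)(z'+v)>0\qquad\text{for all }v\in\Lambda,
\end{equation}
and we assume this throughout. Thus either $z'=\bar z\notin\R$ (principal series), or $\vt$ is rational and $z,z'$ lie strictly between the same two consecutive points of $\Lambda$ (complementary series). Parameters for which $Q$ has a zero on $\Lambda$ are not considered. Put
\[
\kappa:=z+z',\qquad \tau_{k,l}:=\frac{Q(l-\vt k)}{\vt}\quad(k,l\ge0),\qquad \tau:=\tau_{0,0}=\frac{zz'}{\vt}.
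\]
To $s\in\T$ one attaches a probability measure on $[-\vt,1]$ and its moments,
\[
\nu_s:=\sum_i x_i\delta_{x_i}+\sum_i y_i\delta_{-\vt y_i}+\gamma(s)\delta_0,\qquad q_m(s):=\int v^m\,\nu_s(dv).
\]
The functions $q_1,q_2,\ldots$ are continuous and generate a dense subalgebra of $C(\T)$. Olshanski's operator is defined on this algebra by
\begin{equation}\label{Olsh}
\begin{aligned}
\Abb&:=\sum_{m,n\ge1}(m+1)(n+1)(q_{m+n}-q_mq_n)\frac{\partial^2}{\partial q_m\partial q_n}+\sum_{m\ge1}G_m(q)\frac{\partial}{\partial q_m},\\
G_m(q)&:=(m+1)\Big[\big((1-\vt)m+\kappa\big)q_{m-1}-(m+\tau)q_m+\vt\sum_{i,j\ge0,\ i+j=m-2}q_iq_j\Big].
\end{aligned}
\end{equation}
We use the following known facts.
\begin{enumerate}
\item[(O1)] The closure of $\Abb$ generates a Feller diffusion $X$ on $\T$. It has a unique stationary law $\zm$, called the \emph{$z$-measure}, and $\EE_sF(X(t))\to\int F\,d\zm$ uniformly in $s$ as $t\to\infty$, for every $F\in C(\T)$ \citep{O10}.
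\item[(O2)] The support of $\zm$ is $\T$ \citep{O18}.
\item[(O3)] The transition function of $X$ has a continuous density with respect to $\zm$, which is therefore bounded on $[t_0,\infty)\times\T\times\T$ for each $t_0>0$ \citep{K20}; see also \cite{ZZ26}.
\end{enumerate}

For $\vt=1$ the $z$-measures govern harmonic analysis on the infinite symmetric group \citep{KOV04}. In that case they have a determinantal structure, and the decay rate of the coordinates was found by \cite{BO98}. For integer $\vt$, \cite{BO05} computed the correlation functions of $x$ and their scaling limit at the origin. For general $\vt$, the $z$-measure is defined through its Jack moments or as a limit of measures on partitions, and to our knowledge neither a construction of Kingman's type nor the decay rate has been available.

The dynamics is equally implicit. \cite{O10} points out that, unlike the generator of \cite{EK81}, his generator is not a differential operator in the coordinates $x_i,y_i$. The closest result is that of \cite{K24}, again for $\vt=1$, who described the Dirichlet form in these coordinates and proved that $\gamma(X(t))=0$ for all $t>0$.

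Recently, \cite{CR26} constructed diffusions on $\T$ by dividing the types of a neutral WF diffusion between two marks, ranking them within each mark and letting their number grow. They observed that the limits are different from the diffusions of \cite{BO09}. This raises the question of whether $X$ itself comes from a WF model with two marks. We show that it does, and we use the approximation to obtain, for every $\vt>0$, counterparts of all the properties listed in the first paragraph.

\subsection{Overview of the results}\label{sec:overview}

A \emph{type} is a pair $a=(h,i)$, with mark $h\in\{1,2\}$ and rank $i\in\N$. Its frequency is $s_{1,i}:=x_i$ or $s_{2,i}:=y_i$. We give each type a charge $e_a$ and a position $u_a$,
\[
e_{1,i}:=1,\qquad e_{2,i}:=-1/\vt,\qquad u_a:=s_a/e_a,
\]
so that the positions are the numbers $x_i$ and $-\vt y_i$.

Our finite model has $K$ types with the first mark and $L$ with the second. It is the diffusion with WF covariance that is reversible for the density proportional to
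\begin{equation}\label{density}
\prod_{i\le K}x_i^{\vt+\sigma+\eps-1}\prod_{j\le L}y_j^{(1-\sigma)/\vt+\eps-1}\;
\frac{\prod_{i<j\le K}(x_i-x_j)^{2\vt}\prod_{i<j\le L}(y_i-y_j)^{2/\vt}}{\prod_{i\le K,\,j\le L}(x_i+\vt y_j)^2}
\end{equation}
on the set where the frequencies are ranked and sum to one, with
\begin{equation}\label{sigmaeps}
\sigma:=\kappa+2(L-\vt K),\qquad \eps:=\frac{\tau_{K,L}}{K+L}.
\end{equation}
The first two products correspond to parent-independent mutation and the fraction to frequency-dependent selection. We let $K,L\to\infty$ in such a way that $L-\vt K$ approaches a minimum point of $Q$ on $\Lambda$, with a vanishing adjustment of $(z,z')$ when $\vt$ is irrational. Then the WF diffusions converge to $X$, and the laws \eqref{density} converge to $\zm$ (Theorem~\ref{th:conv}). The number $\eps$ plays the role of Kingman's $\theta/K$.

Our second result is that, $\zm$-almost surely,
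\[
x_k^{1/k}\longrightarrow e^{-\vt I},\qquad y_k^{1/k}\longrightarrow e^{-I},
\]
where
\begin{equation}\label{I}
I=\begin{cases}
\dfrac{\pi\sin(\pi d(z-z'))}{(z-z')\sin(\pi dz)\sin(\pi dz')}&\text{if $\vt$ is rational with reduced denominator $d$},\\[4mm]
\dfrac{\pi}{|\mathrm{Im}\,z|}&\text{if $\vt$ is irrational}
\end{cases}
\end{equation}
(Theorem~\ref{th:LLN}; for $z=z'$ the first expression is understood as a limit). For instance, when $z$ is purely imaginary the rate is continuous at every irrational $\vt$ and discontinuous at every rational one. The proof approximates $-\log x_k$ and $-\log y_k$ by row and column sums of one array of independent exponential variables, which is a substitute for stick-breaking.

The third result describes the motion of the coordinates. Define
\begin{equation}\label{drift}
f_{ab}(s):=\frac{2\vt e_as_b}{u_a-u_b},\qquad \beta_a(s):=\kappa e_a-\vt e_a^2+\sum_{b\ne a}f_{ab}(s),
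\end{equation}
that is,
\begin{align*}
\beta_{1,i}&=\kappa-\vt+2\vt\sum_{j\ne i}\frac{x_j}{x_i-x_j}+2\vt\sum_{j}\frac{y_j}{x_i+\vt y_j},\\
\beta_{2,i}&=-\frac{\kappa+1}{\vt}+\frac2\vt\sum_{j\ne i}\frac{y_j}{y_i-y_j}+2\sum_{j}\frac{x_j}{x_j+\vt y_i}.
\end{align*}
From every initial state, $X$ is the unique (in distribution) solution of
\begin{equation}\label{SDE}
dX_a=\big(\beta_a(X)-\tau X_a\big)dt+dM_a,\qquad d\langle M_a,M_b\rangle=2X_a(\delta_{ab}-X_b)\,dt,
\end{equation}
among processes whose coordinates are positive, distinct within each mark and sum to one at almost every time (Theorem~\ref{th:SDE}). Moreover $\gamma(X(t))=0$ for all $t>0$. States with exactly $k$ positive $x$'s and $l$ positive $y$'s, $k+l\ge1$, are visited if and only if
\[
(z+l-\vt k)(z'+l-\vt k)<\vt,
\]
and no other state with a vanishing coordinate is visited (Theorem~\ref{th:faces}). Finally, if the total mass is allowed to fluctuate, \eqref{SDE} becomes a system driven by independent Brownian motions, for which we prove strong existence and pathwise uniqueness (Theorem~\ref{th:strong}).

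Several ingredients have precedents. The function \eqref{density} is an integrand of the kind introduced by \cite{DF85}, and for $\vt=1$ it is the fixed-trace version of the Cauchy--Laguerre two-matrix model \citep{BGS14}. The algebra behind Lemma~\ref{lem:algebra}(ii) is that of the deformed Calogero--Moser--Sutherland operators \citep{SV05}. Selberg-type densities describe the degenerate, finite-dimensional $z$-measures, and the analogy with log-gases is stressed in \cite{BO05}. The skew-product and the multiparameter time change are used in the spirit of \cite{WY98} and \cite{CR26}. Order and $\ell^1$ arguments for logarithmic interactions appear in \cite{GM14} and \cite{T16}.

\subsection{Structure of the paper}

Section~\ref{sec:finite} constructs the finite model and proves the estimate on which the rest depends (Lemma~\ref{lem:flux}). Section~\ref{sec:conv} takes the limit. Section~\ref{sec:zmeasure} studies the $z$-measure: it contains the decay rate and a self-similarity property. Section~\ref{sec:SDE} treats the system \eqref{SDE}, its boundary behavior and its strong solvability.

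\section{WF diffusions with two marks and logarithmic interaction}\label{sec:finite}

We first record some properties of the interaction (Section~\ref{sub:interaction}). We then show that \eqref{density} defines a probability measure (Section~\ref{sub:law}) and construct the associated diffusion (Section~\ref{sub:WF}).

\subsection{The interaction}\label{sub:interaction}

Let $A_{k,l}:=\{(1,i):i\le k\}\cup\{(2,j):j\le l\}$. The letter $A$ always denotes a set of this form, and we use the subscripts $A$ and $k,l$ interchangeably. Put
\[
\beta^A_a:=\kappa e_a-\vt e_a^2+\sum_{b\in A\setminus\{a\}}f_{ab},\qquad q^A_m:=\sum_{a\in A}s_au_a^m,\qquad R_A:=1-\sum_{a\in A}s_a .
\]
We write $\partial_a:=\partial/\partial s_a$ and $\delta:=\min(\vt,1/\vt)$.

\begin{lemma}\label{lem:algebra}
Consider vectors $(s_a)_{a\in A}$ that are positive and strictly decreasing within each mark.
\begin{enumerate}
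\item[(i)] $f_{ab}+f_{ba}=-2\vt e_ae_b$ and $\sum_{a\in A}\beta_a^A=\tau-\tau_A$.
\item[(ii)] For $m\ge1$, $\ \sum_{a\in A}\big[s_a(1-s_a)\partial_a^2+(\beta^A_a-\tau s_a)\partial_a\big]q^A_m=G_m(q^A)$.
\item[(iii)] $f_{ab}$ is an increasing function of $r=s_b/s_a$. If $f_{ab}>0$, then $r\,df_{ab}/dr\le f_{ab}+f_{ab}^2/(2\delta)$.
\item[(iv)] For two such vectors $s,s'$, $\ \sum_{a\in A}\ind_{\{s_a>s'_a\}}\big(\beta^A_a(s)-\beta^A_a(s')\big)\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first identity in (i) follows from $s_b=e_bu_b$. With $e_A:=\sum_{a\in A}e_a=k-l/\vt$, it gives $\sum_{a\in A}\beta^A_a=\kappa e_A-\vt e_A^2=(Q(0)-Q(l-\vt k))/\vt$.

The left-hand side of (ii), divided by $m+1$, equals
\[
\sum_{a}u_a^m\big(m+\kappa e_a-\vt e_a^2\big)-(m+\tau)q^A_m+\sum_{a\ne b}u_a^mf_{ab}.
\]
By symmetrization,
\[
\sum_{a\ne b}u_a^mf_{ab}=\vt\sum_{a\ne b}s_as_b\frac{u_a^{m-1}-u_b^{m-1}}{u_a-u_b}=\vt\sum_{i+j=m-2}q_i^Aq_j^A-\vt(m-1)\sum_ae_a^2u_a^m .
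\]
Both charges satisfy $1-\vt e_a^2=(1-\vt)e_a$. Hence the total coefficient of $u_a^m$ is $((1-\vt)m+\kappa)e_a$, and (ii) follows from $e_au_a^m=s_au_a^{m-1}$.

If $a,b$ have the same mark, then $f_{ab}=cr/(1-r)$ with $c\in\{2\vt,2/\vt\}$, and the ranking confines $r$ to one of the intervals $(0,1)$ and $(1,\infty)$. Otherwise $f_{ab}=2r/(r+c)$ with $c\in\{\vt,1/\vt\}$. Differentiation gives (iii).

In (iv), the pairs with $s_a>s_a'$ and $s_b>s_b'$ cancel by (i). If $s_a>s'_a$ and $s_b\le s'_b$, then $f_{ab}(s)\le f_{ab}(s')$ by (iii).
\end{proof}

For $s\in\T$, the measure $\nu_{s,A}:=\nu_s-\sum_{a\in A}s_a\delta_{u_a}$ is positive, has mass $R_A$ and is carried by $[-\vt y_{l+1},x_{k+1}]$. Define the \emph{flux} into $A$ by
\begin{equation}\label{flux}
\Phi_A(s):=2\vt\sum_{a\in A}|e_a|\int\frac{\nu_{s,A}(dv)}{|u_a-v|}\in[0,\infty].
\end{equation}
If $\gamma(s)=0$, $x_k>x_{k+1}$ and $y_l>y_{l+1}$, then $\Phi_A=\sum_{a\in A,\,b\notin A}f_{ab}$, a sum of nonnegative terms. Here and below, conditions that involve $x_0$ or $y_0$ are void. Since the $q_m$ are continuous, $\nu_{s,A}$ is weakly continuous in $s$. By truncating the integrand we see that $\Phi_A$ is lower semicontinuous on $\T$, and continuous wherever $x_k>x_{k+1}$ and $y_l>y_{l+1}$.

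\subsection{The stationary law}\label{sub:law}

\begin{definition}
A pair $(K,L)\in\N^2$ is \emph{balanced} for $(z,z')$ if $Q$ attains its minimum over $\Lambda$ at $L-\vt K$.
\end{definition}

For the rest of this section we fix a balanced pair, set $N:=K+L$, and consider only the types in $A_{K,L}$. Let $\Delta:=\{s\in\T:R_{K,L}(s)=0\}$, a simplex of dimension $N-1$, and let $\Delta^\circ$ be its relative interior. With $\sigma,\eps$ as in \eqref{sigmaeps}, the function \eqref{density} is a constant multiple of
\[
w(s):=\prod_as_a^{c_a-1}\prod_{\{a,b\}}|u_a-u_b|^{2\vt e_ae_b},\qquad c_a:=\vt e_a^2+\sigma e_a+\eps,
\]
where the second product is over unordered pairs of distinct types. We have
\begin{equation}\label{logder}
\hat\beta_a:=1+s_a\partial_a\log w=c_a+\sum_{b\ne a}(2\vt e_ae_b+f_{ab})=\beta_a^{A_{K,L}}+\eps,\qquad \sum_a\hat\beta_a=\tau,
\end{equation}
the last equality by Lemma~\ref{lem:algebra}(i). Define
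\[
\B:=\sum_{a,b}s_a(\delta_{ab}-s_b)\partial_a\partial_b+\sum_a(\hat\beta_a-\tau s_a)\partial_a,\qquad
\Gamma(\varphi,g):=\sum_{a,b}s_a(\delta_{ab}-s_b)\,\partial_a\varphi\,\partial_bg .
\]
As in \eqref{Olsh}, we omit the factor $1/2$ that is customary in population genetics.

The denominator of \eqref{density} is singular where types of both marks are rare. Balance is what makes this singularity integrable.

\begin{lemma}\label{lem:integrable}
With $\Theta:=1+\sum_{a\ne b}|f_{ab}|$, the function $\Theta w$ is Lebesgue integrable on $\Delta$.
\end{lemma}

\begin{proof}
Split $\Delta$ according to the joint order $s_{(1)}>\cdots>s_{(N)}$ of all frequencies, and use the coordinates $r_j:=s_{(j+1)}/s_{(j)}\in(0,1)$, noting that $s_{(1)}\in[1/N,1]$. For different marks, $|u_a-u_b|$ is comparable to $s_a\vee s_b$. For equal marks it is a constant multiple of $(s_a\vee s_b)(1-r)$, where $r$ is a nonempty product of $r_j$'s, and its exponent in $w$ is at least $\delta$. Each term of $\Theta$ is either bounded or at most $C/(1-r)$ for one such pair, and $(1-r)^{\delta-1}\le\prod_j(1-r_j)^{\delta-1}$. Therefore
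\[
\Theta w\,ds\le C\prod_{j=1}^{N-1}r_j^{\alpha_j-1}(1-r_j)^{\delta-1}dr_j,\qquad \alpha_j:=\sum_{b\in D}c_b+\vt\sum_{b,b'\in D,\ b\ne b'}e_be_{b'},
\]
where $D$ consists of the $N-j$ least frequent types. The complement of $D$ is some $A_{k,l}$, and $e_D:=\sum_{b\in D}e_b$ satisfies $l-\vt k=L-\vt K+\vt e_D$. Hence
\begin{equation}\label{cluster}
\alpha_j=\vt e_D^2+\sigma e_D+\eps(N-j)=\tau_{k,l}-\tau_{K,L}+\eps(N-j),
\end{equation}
which is positive because $\tau_{k,l}\ge\tau_{K,L}$ and $\eps>0$.
\end{proof}

Let $\mu^{K,L}$ be the probability measure on $\Delta$ with density proportional to $w$.

\begin{lemma}\label{lem:ibp}
Let $\varphi\in C^\infty(\R^N)$, and let $g\in C^1(\Delta^\circ)$ be bounded with $\Gamma(\varphi,g)\in L^1(\mu^{K,L})$. Then
\[
\int\Gamma(\varphi,g)\,d\mu^{K,L}=-\int g\,\B\varphi\,d\mu^{K,L}.
\]
\end{lemma}

\begin{proof}
By \eqref{logder}, $\B=\B_0+\Gamma(\log w,\cdot)$, where $\B_0$ is the WF operator with drift $1-Ns_a$, which is symmetric for Lebesgue measure. This proves the formula when $g$ has compact support in $\Delta^\circ$.

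In general, let $\Pi$ be the product of all $s_a$ and of all $|s_a-s_b|$ with $a\neq b$ of equal mark. Let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$, and put $\chi_n:=\chi(n^{-1}\log\Pi)$. Since $|\Gamma(\varphi,s_a)|\le Cs_a$, we have $|\Gamma(\varphi,\chi_n)|\le C\Theta/n$. Also $|\B\varphi|\le C\Theta$. Apply the formula to $g\chi_n$ and let $n\to\infty$, using Lemma~\ref{lem:integrable}.
\end{proof}

The next bounds do not depend on $K,L$. They are also uniform in $A=A_{k,l}$ as long as $l-\vt k$ stays bounded.

\begin{lemma}\label{lem:flux}
For $\emptyset\ne A\subsetneq A_{K,L}$,
\[
\int\Phi_A\,d\mu^{K,L}\le\tau_A,\qquad \int\Phi_A^{1+\delta}\,d\mu^{K,L}\le2(1+\tau_A)^2 .
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:algebra}(i) gives $\B R_A=\tau_A-\eps|A|-\Phi_A-\tau R_A\le\tau_A-\Phi_A$. The first bound is Lemma~\ref{lem:ibp} with $\varphi=R_A$ and $g=1$.

Next, $\Gamma(R_A,\log s_b)=\ind_{\{b\notin A\}}-R_A$, so that $\Gamma(R_A,\log(s_b/s_a))=1$ for $a\in A$ and $b\notin A$. By Lemma~\ref{lem:algebra}(iii),
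\[
0\le\Gamma(R_A,\Phi_A)\le\Phi_A+\Phi_A^2/(2\delta).
\]
Take $g=h(\Phi_A)$ with $h(v):=(v/(1+v/n))^\delta$. This function is bounded and satisfies $0\le vh'(v)\le\delta h(v)$ and $h(v)\le1+v$. Lemma~\ref{lem:ibp} yields
\[
\int h(\Phi_A)(\Phi_A-\tau_A)\,d\mu^{K,L}\le\int h(\Phi_A)\Big(\delta+\frac{\Phi_A}2\Big)d\mu^{K,L}.
\]
Hence $\frac12\int h(\Phi_A)\Phi_A\,d\mu^{K,L}\le(\tau_A+\delta)(1+\tau_A)$, and we let $n\to\infty$.
\end{proof}

\subsection{Construction and characterization of the diffusion}\label{sub:WF}

\begin{definition}\label{def:WF}
A \emph{$(K,L)$-WF diffusion} is a continuous adapted $\Delta$-valued process $Z$ such that, almost surely, $Z(t)\in\Delta^\circ$ for almost every $t$ and each $\hat\beta_a(Z)$ is locally integrable in time, and such that
\[
M_a(t):=Z_a(t)-Z_a(0)-\int_0^t\big(\hat\beta_a(Z)-\tau Z_a\big)dr
\]
are martingales with $d\langle M_a,M_b\rangle=2Z_a(\delta_{ab}-Z_b)dt$.
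\end{definition}

\begin{theorem}\label{th:finite}
For every absolutely continuous initial law on $\Delta$ there is a $(K,L)$-WF diffusion, and it is unique in distribution. Started from $\mu^{K,L}$, it is stationary and reversible.
\end{theorem}

\begin{proof}
The form $\int\Gamma(\varphi,g)\,d\mu^{K,L}$ on smooth functions is closable, since $w$ is continuous and positive and $\Gamma$ is elliptic on $\Delta^\circ$. Its closure is a regular, strongly local, conservative Dirichlet form on the compact set $\Delta$. Start the associated diffusion from $\mu^{K,L}$. By stationarity and Lemma~\ref{lem:integrable}, it spends no time on the boundary and has integrable drifts. By Lemma~\ref{lem:ibp}, the Fukushima decomposition of $s_a$ is the one in Definition~\ref{def:WF}; see \cite{FOT11}, Sections 5.2 and 5.4. Weighting this law by a density of the initial state gives existence in general.

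For uniqueness we use a skew-product. Given $Z$ and an independent Brownian motion $W_0$, define $S$ by
\begin{equation}\label{skew}
S\Big(\int_0^t\rho(r)\,dr\Big):=\rho(t)Z(t),\qquad \rho(t):=\rho(0)\exp\big(\sqrt2\,W_0(t)+(\tau-1)t\big),
\end{equation}
with a constant $\rho(0)>0$. By It\^o's formula, $\rho Z_a$ has drift $\rho\hat\beta_a(Z)$, and $d\langle\rho Z_a,\rho Z_b\rangle=2\rho^2Z_a\delta_{ab}\,dt$. The drifts are homogeneous of degree zero. Hence, until $|S|:=\sum_aS_a$ reaches zero,
\[
dS_a=\hat\beta_a(S)\,dt+\sqrt{2S_a}\,dW_a
\]
with independent Brownian motions $W_a$. The process $Z$ is recovered by running $S/|S|$ on the clock $\int dt/|S|$.

Let $S,S'$ solve this equation with the same $W_a$ and the same initial state. Since $d\langle S_a-S_a'\rangle\le2|S_a-S'_a|\,dt$, the local time of $S_a-S'_a$ at zero vanishes (\citealp{RY99}, Lemma IX.3.3). By Tanaka's formula and Lemma~\ref{lem:algebra}(iv), $\sum_a(S_a-S_a')^+$ is a nonnegative local supermartingale starting at zero. So it vanishes, and by symmetry $S=S'$. The Yamada--Watanabe theorem now determines the law of $S$, and hence that of $Z$.
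\end{proof}

\section{Convergence to the diffusion on the Thoma simplex}\label{sec:conv}

We now let the number of types diverge. An \emph{approximating sequence} for $(z,z')$ consists of admissible pairs $(z_n,z_n')$ whose polynomials $Q_n$ converge to $Q$, and of pairs $(K_n,L_n)$, balanced for $(z_n,z'_n)$, with $K_n,L_n\to\infty$.

Such a sequence always exists. Let $v_*$ minimize $Q$ on $\Lambda$, choose $K_n,L_n\to\infty$ with $v_n:=L_n-\vt K_n\to v_*$, and put
\[
z_n:=z+v_*-v_n,\qquad z'_n:=z'+v_*-v_n .
\]
If $\vt$ is rational one can take $v_n=v_*$, so that the parameters do not vary. We write $\mu_n,\B_n,\eps_n$ for the objects of Section~\ref{sec:finite} built from the $n$th term.

\begin{theorem}\label{th:conv}
Fix an approximating sequence, and let $Z^n$ be a $(K_n,L_n)$-WF diffusion with parameters $(z_n,z_n')$. If $Z^n(0)\overset{d}\longrightarrow X(0)$ in $\T$, then
\[
Z^n\overset{d}\longrightarrow X\qquad\text{in }C_\T[0,\infty),
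\]
where $X$ is the diffusion generated by \eqref{Olsh}. Moreover, $\mu_n\overset{w}\longrightarrow\zm$.
\end{theorem}

\begin{proof}
Let $\Abb_n$ be the operator \eqref{Olsh} with parameters $(z_n,z_n')$, and let $F$ be a polynomial in $q_1,q_2,\ldots$. On the state space of $Z^n$ we have $\Gamma(q_i,q_j)=(i+1)(j+1)(q_{i+j}-q_iq_j)$. By \eqref{logder} and Lemma~\ref{lem:algebra}(ii),
\[
\B_nF=\Abb_nF+\eps_n\sum_{m\ge1}(m+1)\Big(\sum_au_a^m\Big)\frac{\partial F}{\partial q_m}.
\]
Here $|\sum_au_a^m|\le(1\vee\vt)^m$ and $\eps_n\le Q_n(0)/(\vt(K_n+L_n))\to0$. Thus $\sup|\B_nF-\Abb F|\to0$, and $F(Z^n(t))-\int_0^t\B_nF(Z^n)\,dr$ is a martingale by It\^o's formula.

Since $\T$ is compact and the polynomials form a dense algebra, $\{Z^n\}$ is relatively compact (\citealp{EK86}, Theorems 3.9.1 and 3.9.4). Every limit point solves the martingale problem for $\Abb$, which is well posed by (O1) and Theorem 4.4.1 of \cite{EK86}. This proves the first assertion.

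Applied to stationary $Z^n$ along subsequences, the first assertion shows that every limit point of $\{\mu_n\}$ is stationary for $X$. By (O1) it equals $\zm$.
\end{proof}

Every law on $\T$ can occur as the law of $X(0)$ in this theorem. It suffices to keep the coordinates in $A_{K_n,L_n}$, share the remaining mass equally among them, and take a convex combination with an independent uniform point of $\Delta$, giving that point weight $1/n$.

\begin{corollary}\label{cor:flux}
For every $A$, $\ \int\Phi_A\,d\zm\le\tau_A$ and $\int\Phi_A^{1+\delta}d\zm\le2(1+\tau_A)^2$.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:flux}, Theorem~\ref{th:conv} and the lower semicontinuity of $\Phi_A$.
\end{proof}

From now on $l_k:=\lceil\vt k\rceil$. The sequences $\tau_{k,l_k}$ and $\tau_{k-1,l_k-1}$ are bounded.

\section{The $z$-measure: decay rate and self-similarity}\label{sec:zmeasure}

In this section we compare the coordinates of a point drawn from $\zm$ with the times at which boxes appear in a growing Young diagram. We then estimate these times by a random time change. The comparison alone gives a lower bound only for the two marks taken together, and Corollary~\ref{cor:flux} is what separates them.

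\subsection{Growth of Young diagrams}

Let $P_\lambda$ be the Jack function with parameter $\vt$ (the parameter of \cite{M95} is $1/\vt$). It is evaluated at $s\in\T$ by setting $p_1=1$ and $p_{m+1}=q_m(s)$ for the power sums. We denote by $(i,j)$ the box in row $i$ and column $j$, and put
\[
H(\lambda):=\prod_{(i,j)\in\lambda}\big(\lambda_i-j+\vt(\lambda'_j-i)+1\big).
\]
We need the following standard facts.

\begin{enumerate}
\item[(J1)] There is a Markov chain $\emptyset=\lambda(0)\subset\lambda(1)\subset\cdots$ which, from a diagram $\lambda$ with $n$ boxes, adds the box $(i,j)$ with probability
\[
\frac{\tau_{i-1,j-1}\,\pi_\lambda(i,j)}{\tau+n}.
\]
Here $\pi_\lambda$ is a probability distribution on the boxes that can be added to $\lambda$, namely Kerov's transition measure. The chain can be coupled with $s\sim\zm$ so that $\PP(\lambda(n)=\lambda\mid s)=n!\,P_\lambda(s)/H(\lambda)$. See \cite{K00}, \cite{KOO98} and \cite{O10}, Sections 4, 5 and 9.
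\item[(J2)] The setting of (J1) is preserved by transposing diagrams, exchanging $x$ and $y$, and replacing $(\vt,z,z')$ by $(1/\vt,-z/\vt,-z'/\vt)$. This turns $\tau_{k,l}$ into $\tau_{l,k}$. See \cite{BO05}, Section 1.
\item[(J3)] Let $s'$ be the specialization given by the coordinates of $s$ in $A=A_{k,l}$, and $s''$ the complementary one, so that $p_1(s'')=R_A$. Then $P_\lambda(s)=\sum_{\eta\subset\lambda}P_\eta(s')P_{\lambda/\eta}(s'')$, all factors are nonnegative, and $P_\eta(s')=0$ if $(k+1,l+1)\in\eta$. The skew Cauchy identity gives
\[
\sum_\lambda \frac{t^{|\lambda|}P_{\lambda/\eta}(s'')}{H(\lambda)}=e^{tR_A}\frac{t^{|\eta|}}{H(\eta)}.
\]
See \cite{M95}, Sections VI.7 and VI.10.
\end{enumerate}

Let $\lambda^t$ be the chain (J1) run by an independent Poisson process of rate one.

\begin{lemma}\label{lem:boxes}
For $t>0$,
\[
\PP\big((k+1,l+1)\in\lambda^t\mid s\big)\le tR_{k,l}(s),\qquad
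\PP\big((k,l)\notin\lambda^t\mid s\big)\le\frac{2kl(1+\vt k)}{t\,x_k},
\]
where $k,l\ge0$ in the first inequality and $k,l\ge1$ in the second.
\end{lemma}

\begin{proof}
Fix $s$. By (J3), $\lambda^t$ can be coupled with a diagram $\eta\subset\lambda^t$ of law
\[
p(\eta):=e^{-t(1-R_A)}t^{|\eta|}P_\eta(s')/H(\eta),
\]
in such a way that $\eta=\lambda^t$ with probability $e^{-tR_A}$. With $A=A_{k,l}$ this proves the first inequality.

For the second, assume $x_k>0$ and take $A=A_{k,0}$, so that $s'=(x_1,\ldots,x_k)$ and $\eta$ has at most $k$ rows. Suppose that exactly $j<k$ rows of $\eta$ have length at least $l$, and put $r:=k-j$. Remove a box from each of the first $j$ rows to get $\eta^-$. Add to $\eta$ a box in each of the rows $j+1,\ldots,k$ to get $\eta^+$. Both are Young diagrams, and $P_{\eta^+}(s')=x_1\cdots x_kP_{\eta^-}(s')$.

In the Pieri expansion of $P_{(1^j)}P_{\eta^-}$ all coefficients are nonnegative, and that of $P_\eta$ is one. Since $P_{(1^j)}$ is the $j$th elementary symmetric function,
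\[
P_\eta(s')\le\frac{P_{(1^j)}(s')}{x_1\cdots x_k}P_{\eta^+}(s')\le(k/x_k)^rP_{\eta^+}(s').
\]
Adding a box $(i,m)$ to a diagram multiplies the factors of $H$ in its row by at most $\prod_{n=1}^{m-1}\frac{n+1}{n}=m$ in total. It multiplies those in its column by at most $\prod_{n=1}^{i-1}\frac{1+\vt n}{1+\vt(n-1)}=1+\vt(i-1)$. Hence $H(\eta^+)\le(l(1+\vt k))^rH(\eta)$, and
\[
p(\eta)\le c^{\,r}p(\eta^+),\qquad c:=\frac{kl(1+\vt k)}{tx_k}.
\]
For fixed $r$ the map $\eta\mapsto\eta^+$ is injective. So $\PP(\eta_k<l\mid s)\le\sum_{r\ge1}c^{\,r}\le2c$ when $c\le1/2$, and otherwise there is nothing to prove.
\end{proof}

\subsection{The decay rate}

Let $dv$ be the Haar measure of $\Lambda$ that gives mass one to $\Lambda\cap[0,1)$, and put
\begin{equation}\label{Iint}
I:=\int_\Lambda\frac{dv}{Q(v)}.
\end{equation}
This agrees with \eqref{I}. For irrational $\vt$ it is the Lebesgue integral of $|z+v|^{-2}$. For rational $\vt$ it equals $d^{-1}\sum_{n\in\Z}1/Q(n/d)$, which is summed by the partial fraction expansion of the cotangent.

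\begin{theorem}\label{th:LLN}
Under $\zm$, almost surely,
\[
\lim_{k\to\infty}x_k^{1/k}=e^{-\vt I},\qquad \lim_{k\to\infty}y_k^{1/k}=e^{-I}.
\]
Moreover, $s\sim\zm$ can be coupled with independent standard exponential variables $E_{ij}$, $i,j\ge1$, so that, with
\[
U_k:=\sum_{i\le k}\sum_{j\ge1}\frac{E_{ij}}{\tau_{i-1,j-1}},\qquad V_k:=\sum_{j\le k}\sum_{i\ge1}\frac{E_{ij}}{\tau_{i-1,j-1}},
\]
the sequences $(\log x_k+U_k)/\log k$ and $(\log y_k+V_k)/\log k$, $k\ge2$, are bounded in probability.
\end{theorem}

\begin{proof}
\emph{Step 1: sums of exponentials.} Write $\xi_{ij}:=E_{ij}/\tau_{i-1,j-1}$. By \eqref{adm}, $\tau_{i,j}\ge c(1+(j-\vt i)^2)$ for some $c>0$. Let $D_k$ be the sum of $\xi_{ij}$ over the boxes for which exactly one of the inequalities $i\le k$ and $j\le l_k$ holds. Then $\EE D_k=O(\log k)$. Since $(1-v)^{-1}\le e^{2v}$ on $[0,1/2]$, we have $\EE e^{cD_k/2}\le e^{c\,\EE D_k}=k^{O(1)}$. By the Borel--Cantelli lemma, $D_k=O(\log k)$ almost surely.

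The function $g(v):=\sum_{j\in\Z}1/Q(j-v)$ is continuous on $\Lambda/\Z$ with mean $I$, and the multiples of $\vt$ are equidistributed in this group. Hence
\[
\EE U_k=\vt\sum_{i=0}^{k-1}g(\vt i)+O(\log k)=\vt Ik+o(k).
\]
The increments of $U_k$ are independent with bounded means and variances, so $U_k/k\to\vt I$ almost surely. As $|U_k-V_{l_k}|\le D_k$ and $V_k$ is increasing, also $V_k/k\to I$.

\emph{Step 2: a multiparameter time change.} Grow a diagram in continuous time as follows. Each box has its own clock. While the diagram is $\lambda$, the clock of an addable box $(i,j)$ runs at speed $\pi_\lambda(i,j)$, and all other clocks stand still. A box is added when its clock reaches $\xi_{ij}$. By lack of memory, this is a Markov chain with rates $\tau_{i-1,j-1}\pi_\lambda(i,j)$. Its jump chain is the chain (J1), and we couple it with $s$ accordingly. Its size is a birth process with rates $\tau+n$, so $e^{-t}$ times the size at time $t$ has a finite positive limit.

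Because $\pi_\lambda$ is a probability distribution, the readings of all the clocks always add up to the elapsed time. Let $T_k$ be the time at which $(k,l_k)$ is added. Up to that time no clock with $i>k$ and $j>l_k$ has started, and at that time every clock with $i\le k$ and $j\le l_k$ has finished. Therefore
\[
0\le T_k-\sum_{i\le k,\,j\le l_k}\xi_{ij}\le D_k,\qquad\text{and so}\qquad |T_k-U_k|\le D_k .
\]
Let $t_k$ be the first time $t$ with $(k,l_k)\in\lambda^t$. It is asymptotic to the size of the diagram when this box is added. Thus, almost surely,
\begin{equation}\label{tk}
\log t_k=T_k+O(1)=U_k+O(\log k).
\end{equation}

\emph{Step 3: from times to coordinates.} Write $R^{(k)}:=R_{k-1,l_k-1}$. Since $t_k<\infty$, the first inequality of Lemma~\ref{lem:boxes} shows that $R^{(k)}>0$ almost surely. Given $s$, apply that inequality with $t=1/(k^2R^{(k)})$, and the second one with $t=k^5/x_k$ if $x_k>0$. Both probabilities are $O(k^{-2})$. So, almost surely, for all large $k$,
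\begin{equation}\label{sandwich}
x_k\le k^5/t_k,\qquad R^{(k)}\ge k^{-2}/t_k .
\end{equation}
In particular $\log x_k\le-U_k+O(\log k)$.

\emph{Step 4: separating the marks.} Let $A=A_{k-1,l_k-1}$. The measure $\nu_{s,A}$ has mass $R^{(k)}$ and is carried by $[-\vt R^{(k)},x_k]$. Hence each $i<k$ with $x_i\le\vt R^{(k)}$ contributes at least $1$ to the flux \eqref{flux}. By Corollary~\ref{cor:flux} and Markov's inequality,
\begin{equation}\label{separate}
\PP\big(x_{k-m}\le\vt R^{(k)}\big)\le\PP(\Phi_A\ge m)\le C/m,\qquad 1\le m<k .
\end{equation}
Take $k=(j+1)^3$ and $k-m=j^3$. The bounds are summable in $j$, so \eqref{tk} and \eqref{sandwich} give $\log x_{j^3}\ge-U_{(j+1)^3}-O(\log j)$ almost surely. Since $x_k$ is monotone, it follows that $k^{-1}\log x_k\to-\vt I$.

Now replace $k$ by $k+m$ in \eqref{separate}, with $m=\lceil\log k\rceil$. As $\EE(U_{k+m}-U_k)=O(\log k)$, we find that $(\log x_k+U_k)/\log k$ is bounded in probability.

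The assertions for $y$ follow by applying the same argument to the transposed diagrams, by (J2).
\end{proof}

\begin{remark}
By Lyapunov's theorem for $U_k$, the second assertion implies that $k^{-1/2}(\log x_k+\EE U_k)$ is asymptotically normal with mean zero and variance $\vt^2\int_\Lambda Q(v)^{-2}dv$.
\end{remark}

Define
\[
\To:=\{s\in\T:\ \gamma(s)=0,\ \ x_1>x_2>\cdots>0,\ \ y_1>y_2>\cdots>0\}.
\]

\begin{corollary}\label{cor:regular}
$\zm(\To)=1$.
\end{corollary}

\begin{proof}
All coordinates are positive by Theorem~\ref{th:LLN}. If $x_k=x_{k+1}>0$, then $\Phi_{k,0}=\infty$, which has probability zero by Corollary~\ref{cor:flux}; the same applies to $y$. Finally $\Phi_{k,l_k}\ge2\vt\gamma/x_k\ge2\vt k\gamma$, and the left-hand side has bounded expectation.
\end{proof}

\subsection{Self-similarity under deletion and renormalization}

Deleting a size-biased frequency from a two-parameter Poisson--Dirichlet sequence and renormalizing produces another such sequence, with a shifted parameter \citep{PPY92}. Theorem~\ref{th:conv} yields a counterpart for $\zm$, which also gives a precise meaning to its description as a log-gas.

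\begin{theorem}\label{th:selfsim}
Let $A=A_{k,l}\ne\emptyset$ and $v:=l-\vt k$. Write $s_A:=(s_a)_{a\in A}$, and regard $\tilde s:=(s_b/R_A)_{b\notin A}$ as a point of $\T$. Under $\zm$, the law of $(s_A,\tilde s)$ is a constant multiple of
\[
R_A^{\tau_A-1}\prod_{a\in A}s_a^{\vt e_a^2+(\kappa+2v)e_a-1}\prod_{\{a,b\}\subset A}|u_a-u_b|^{2\vt e_ae_b}\prod_{a\in A,\,b\notin A}\Big(1-\frac{u_b}{u_a}\Big)^{2\vt e_ae_b}ds_A\;\mu_{z+v,z'+v}(d\tilde s),
\]
restricted to the set $O$ on which $R_A>0$, $x_1>\cdots>x_{k+1}$ and $y_1>\cdots>y_{l+1}$.
\end{theorem}

\begin{proof}
The map $s\mapsto(s_A,\tilde s)$ is a homeomorphism of $O$ onto an open subset of $\R^{k+l}\times\T$. The last product extends continuously to $O$ as
\[
\exp\Big(2\vt\sum_{a\in A}e_a\int r^{-1}\log(1-r/u_a)\,\nu_{s,A}(dr)\Big).
\]
Take an approximating sequence. In the density $w$, write $|u_a-u_b|=|u_a|(1-u_b/u_a)$ and $s_b=R_A\tilde s_b$ for $a\in A$ and $b\notin A$. By \eqref{cluster}, $\mu_n$ then takes the stated form, with a constant $C_n$ and with exponents that converge to the stated ones. In place of $\mu_{z+v,z'+v}$ there appears the law $\mu^{K_n-k,L_n-l}$ for the polynomial $Q_n(\cdot+v)-\vt\eps_n(k+l)$. Indeed, $(K_n-k,L_n-l)$ is balanced for this polynomial and has the same $\sigma$ and $\eps$.

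By Theorem~\ref{th:conv}, these laws converge to $\mu_{z+v,z'+v}$, and $\mu_n$ converges to $\zm$. Testing against continuous functions with compact support in $O$ shows that $C_n$ has a finite positive limit and that the formula holds on $O$. By Corollary~\ref{cor:regular}, $\zm(O)=1$.
\end{proof}

\section{The limit in Thoma simplex coordinates}\label{sec:SDE}

We first identify $X$ with the solution of \eqref{SDE} (Section~\ref{sub:SDE}). We then use the equations to study its paths (Section~\ref{sub:faces}), and finally prove pathwise uniqueness in skew-product coordinates (Section~\ref{sub:strong}).

\subsection{The stochastic equations}\label{sub:SDE}

On $\To$ the series in \eqref{drift} converges absolutely, and Lemma~\ref{lem:algebra}(i) gives
\begin{equation}\label{sumbeta}
\sum_{a\in A}\beta_a=\tau-\tau_A+\Phi_A .
\end{equation}
In particular, each $\beta_a$ is a constant plus a difference of two fluxes.

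\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{SDE} is a continuous adapted $\T$-valued process $X$ such that, almost surely, $X(t)\in\To$ for almost every $t$ and each $\beta_a(X)$ is locally integrable on $[0,\infty)$, and such that \eqref{SDE} holds with continuous martingales $M_a$.
\end{definition}

For any solution, summing over $a\in A$ gives
\begin{equation}\label{RA}
dR_A=(\tau_A-\Phi_A-\tau R_A)\,dt+dM_A,\qquad d\langle M_A\rangle=2R_A(1-R_A)\,dt,
\end{equation}
with $M_A:=-\sum_{a\in A}M_a$. Taking expectations,
\begin{equation}\label{apriori}
\EE\int_0^T\Phi_A(X(t))\,dt\le1+\tau_AT .
\end{equation}

\begin{theorem}\label{th:SDE}
For every initial law on $\T$, the system \eqref{SDE} has a solution, which is unique in distribution. It is the diffusion generated by \eqref{Olsh}.
\end{theorem}

\begin{proof}
\emph{Existence.} Let first $X$ be the stationary diffusion, and let $Z^n$ be the stationary WF diffusions of Theorem~\ref{th:conv}. We may assume that $Z^n\to X$ locally uniformly, almost surely. For each $t$, $X(t)\in\To$ almost surely by Corollary~\ref{cor:regular}, and $\Phi_A$ is continuous at the points of $\To$. The variables $\Phi_A(Z^n(t))$ are bounded in $L^{1+\delta}$ by Lemma~\ref{lem:flux}. Hence
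\[
\EE\int_0^T|\Phi_A(Z^n)-\Phi_A(X)|\,dt\longrightarrow0 .
\]
By \eqref{sumbeta} and its finite analog, the martingales of Definition~\ref{def:WF} converge in $L^1$ to the processes $M_a$ defined by \eqref{SDE}. Their brackets are at most $t/2$, so they converge in $L^2$ as well. Thus the $M_a$ are martingales with the required brackets.

For an arbitrary initial law and $t_0>0$, (O3) shows that the law of $X(t_0+\cdot)$ is the stationary law weighted by a bounded function of the initial state. So $X(t_0+\cdot)$ is a solution. The bound \eqref{apriori} does not depend on $t_0$, hence $\EE\int_0^T|\beta_a(X)|\,dt<\infty$, and we may let $t_0\to0$.

\emph{Uniqueness.} Let $X$ be any solution, $m\ge1$ and $A=A_{k,l_k}$. By It\^o's formula and Lemma~\ref{lem:algebra}(ii), $q^A_m(X)$ has drift
\[
G_m(q^A)+(m+1)\Psi_A,\qquad \Psi_A:=\sum_{a\in A,\,b\notin A}u_a^mf_{ab},
\]
and $d\langle q^A_m,q^A_n\rangle=2(m+1)(n+1)(q^A_{m+n}-q^A_mq^A_n)\,dt$.

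Fix $j$, and let $k$ be so large that $A\supset A_{j,j}$. Types outside $A_{j,j}$ have frequency at most $1/j$, so
\[
|\Psi_A|\le C\sum_{a\in A_{j,j},\,b\notin A}f_{ab}+\frac Cj\,\Phi_A .
\]
The first sum is at most $\Phi_{j,j}$ and tends to zero on $\To$ as $k\to\infty$. Since $\tau_{k,l_k}$ is bounded, \eqref{apriori} gives $\limsup_k\EE\int_0^T|\Psi_A|\,dt\le C'/j$. As $j$ is arbitrary, this limit is zero.

Moreover, $q_m^A(X)\to q_m(X)$ boundedly for $m\ge1$, and $q^A_0(X(t))\to1$ for almost every $t$. Therefore the processes $q_m(X)-\int G_m(q(X))\,dt$ are martingales whose brackets have densities $2(m+1)(n+1)(q_{m+n}-q_mq_n)$. By It\^o's formula $X$ solves the martingale problem for $\Abb$, which is well posed.
\end{proof}

\subsection{Boundary behavior}\label{sub:faces}

For $(k,l)\ne(0,0)$, let
\[
F_{k,l}:=\{s\in\T:\ x_k>0,\ y_l>0,\ R_{k,l}(s)=0\}
\]
be the set of states of total mass one with exactly $k$ types of the first mark and $l$ of the second.

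\begin{theorem}\label{th:faces}
For every initial law the following hold almost surely.
\begin{enumerate}
\item[(i)] $\gamma(X(t))=0$ for all $t>0$.
\item[(ii)] For all $t>0$, either every coordinate of $X(t)$ is positive, or $X(t)\in F_{k,l}$ for some $(k,l)$ with $\tau_{k,l}<1$.
\item[(iii)] Every $F_{k,l}$ with $\tau_{k,l}<1$ is visited at arbitrarily large times.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $A=A_{k,l_k}$. By \eqref{RA}, for all $r<t$,
\[
R_A(X(t))\le R_A(X(r))+C(t-r)+M_A(t)-M_A(r),
\]
with $C$ independent of $k$. As $k\to\infty$, $R_A$ decreases to $\gamma$, which vanishes at almost every time. Hence $\EE\langle M_A\rangle_T\to0$, and along a subsequence $M_A\to0$ locally uniformly, almost surely. It follows that $\gamma(X(t))\le\gamma(X(r))+C(t-r)$ for all $r<t$. Let $r\uparrow t$ through times at which $\gamma(X(r))=0$.

(ii) We use McKean's argument in the following form. Let $Y$ be a coordinate of $X$ or one of the processes $R_A(X)$, so that $d\langle Y\rangle\le2Y\,dt$. Suppose that the drift of $Y$ is at least $1-CY$ while $X$ is in an open set $G$. Then there is no $t>0$ with $X(t)\in G$ and $Y(t)=0$. Otherwise there would be a rational $r<t$ with $Y(r)>0$ and $X\in G$ on $[r,t]$. After $r$, and until $X$ leaves $G$ or $Y$ vanishes, the drift of $\log Y$ is at least $-C$. Its local martingale part would have to tend to $-\infty$, which has probability zero.

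Suppose $\tau_{k,l}\ge1$. Take $Y=R_{k,l}(X)$ and
\[
G=\{x_k>1/n,\ \ y_l>1/n,\ \ x_{k+1}<x_k/2,\ \ y_{l+1}<y_l/2\}.
\]
On $G$ the denominators in \eqref{flux} are bounded below, so $\Phi_{k,l}\le CR_{k,l}$ and the argument applies by \eqref{RA}. As $n$ varies, these sets cover $F_{k,l}$.

Next consider the states with $x_k>0=x_{k+1}$, where $k\ge0$, and with all $y_j$ positive. They belong to $G=\{x_{k+1}<x_k/2,\ x_{k+1}<\vt y_n\}$ for every $n$. On $G\cap\To$,
\[
\beta_{1,k+1}\ge\kappa-\vt-4\vt k+n,
\]
which exceeds $1$ for large $n$. So these states are not visited, and the same holds with the marks exchanged. Together with (i), this proves (ii).

(iii) Let $A=A_{k,l}$ with $\tau_A<1$, and fix $s^0\in F_{k,l}$. Choose $p,r_0\in(0,1)$ with $\tau_A<(1-p)(1-r_0)$. By \eqref{RA}, while $0<R_A<r_0$ the drift of $R_A^p$ is at most
\[
pR_A^{p-1}\big(\tau_A-(1-p)(1-R_A)\big)\le-c<0 .
\]
Starting from $s$, the exit time of $R_A$ from $(0,r_0)$ thus has mean at most $R_A(s)^p/c$.

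The set $G:=\{x_k>0,\ y_l>0,\ R_A<r_0\}$ is open and contains $s^0$. By path continuity and the Feller property, there are $t_0>0$ and a neighborhood $G'$ of $s^0$ from which $X$ stays in $G$ up to time $t_0$ with probability at least $3/4$. Shrinking $G'$, we may assume that the above exit time exceeds $t_0$ with probability at most $1/4$. From $G'$, the process then hits $F_{k,l}$ by time $t_0$ with probability at least $1/2$.

By (O1) and (O2), $\inf_{s\in\T}\PP_s(X(t_1)\in G')>0$ for some $t_1$. The Markov property completes the proof.
\end{proof}

\begin{remark}
All coordinates stay positive at all positive times if and only if $\min_\Lambda Q\ge\vt$. Otherwise infinitely many of the faces $F_{k,l}$ are visited. For irrational $\vt$ the condition reads $(\mathrm{Im}\,z)^2\ge\vt$. In the formal limit $\vt\to0$, $\kappa\to-\alpha$, $\tau\to\theta$, which leads to Petrov's diffusion, $\tau_{k,0}<1$ becomes the condition $\theta+k\alpha<1$ of \cite{FS10}.
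\end{remark}

\subsection{Strong solutions in skew-product coordinates}\label{sub:strong}

The functions $f_{ab}$, $\beta_a$ and $\Phi_A$ extend to positive multiples of points of $\To$ as homogeneous functions of degree zero. Given independent Brownian motions $W_a$, consider
\begin{equation}\label{cone}
dS_a=\beta_a(S)\,dt+\sqrt{2S_a}\,dW_a,\qquad d|S|=\tau\,dt+\sum_a\sqrt{2S_a}\,dW_a,
\end{equation}
where $|S|:=\sum_aS_a$. A solution is a continuous adapted process in $\ell^1$, defined until $|S|$ reaches zero, with locally integrable drifts and with $S/|S|\in\To$ at almost every time.

The equations for the individual coordinates involve $\kappa$ but not $\tau$. The parameter $\tau$ appears only in the last equation, which prescribes the rate at which mass enters through arbitrarily rare types. We exploit this by comparing solutions with different values of $\tau$.

\begin{theorem}\label{th:strong}
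Let $S(0)\ne0$ be a pair of nonnegative, nonincreasing, summable sequences. Then \eqref{cone} has a strong solution, and pathwise uniqueness holds. If $\tilde S$ is the solution for an admissible pair with the same $\kappa$ and with $\tilde\tau<\tau$, having the same initial state and Brownian motions, then $\tilde S_a\le S_a$ for all $a$, as long as $\tilde S$ is defined.
\end{theorem}

\begin{proof}
\emph{Step 1: weak solutions.} Apply \eqref{skew} to the diffusion $X$ started at $S(0)/|S(0)|$, with $\rho(0)=|S(0)|$. By Theorem~\ref{th:SDE}, the result solves the coordinate equations. By Theorem~\ref{th:faces}(i), $|S|$ is the time-changed $\rho$, which has drift $\tau$. The martingale part of $\sum_{b\notin A}S_b$ has bracket $2\int\sum_{b\notin A}S_b\,dt$, which tends to zero as $A$ increases. This gives the last equation.

Conversely, for any solution, $|S|$ is a squared Bessel process up to a linear time change, so $\int dt/|S|$ diverges over its lifetime. By It\^o's formula, $S/|S|$ run on this clock solves \eqref{SDE}, and so it is the diffusion $X$. By (O3) and Theorem~\ref{th:LLN}, almost surely,
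\begin{equation}\label{rates}
S_{1,k}(t)^{1/k}\to e^{-\vt I}\quad\text{and}\quad S_{2,k}(t)^{1/k}\to e^{-I}\qquad\text{for almost every }t .
\end{equation}

\emph{Step 2: comparison.} Let $S$ and $\tilde S$ be any solutions, with parameters $\tau>\tilde\tau$, on one filtered space and with common initial state and Brownian motions. Fix a large $n$. Let $\zeta$ be the minimum of $n$ and the first time at which $|S|$ or $|\tilde S|$ leaves $(1/n,n)$. Let $A=A_{k,l_k}$. As in the proof of Theorem~\ref{th:finite}, Tanaka's formula has no local time term. Lemma~\ref{lem:algebra}(iv) and the positivity of $f_{ab}$ for $a\in A$, $b\notin A$ give
\begin{equation}\label{compare}
\EE\sum_{a\in A}(\tilde S_a-S_a)^+(t\wedge\zeta)\le\EE\int_0^\zeta J_A\,dr,\qquad
J_A:=\sum_{a\in A}\ind_{\{\tilde S_a>S_a\}}\sum_{b\notin A}f_{ab}(\tilde S)\le\Phi_A(\tilde S).
\end{equation}

Since $\tilde Q=Q-\vt(\tau-\tilde\tau)$, formula \eqref{Iint} shows that $\tilde I>I$. By \eqref{rates}, at almost every time only finitely many types satisfy $\tilde S_a>S_a$. Hence $J_A\to0$ almost everywhere as $k\to\infty$.

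To pass to the limit in the integral, fix $t_0>0$. By \eqref{sumbeta}, $\sum_{b\notin A}\tilde S_b$ has drift $\tilde\tau_A-\Phi_A(\tilde S)$, so
\[
\EE\int_0^{t_0\wedge\zeta}\Phi_A(\tilde S)\,dr\le\sum_{b\notin A}S_b(0)+Ct_0 .
\]
If $\tilde X$ is the diffusion obtained from $\tilde S$ in Step 1, a change of variables gives
\[
\EE\int_{t_0\wedge\zeta}^\zeta\Phi_A(\tilde S)^{1+\delta}dr\le n\int_{t_0/n}^{n^2}\EE\,\Phi_A(\tilde X(r))^{1+\delta}\,dr .
\]
This is bounded in $k$ by (O3) and Corollary~\ref{cor:flux}, so $J_A$ is uniformly integrable on $[t_0\wedge\zeta,\zeta]$. The upper limit of $\EE\int_0^\zeta J_A\,dr$ is therefore at most $Ct_0$. As $t_0$ is arbitrary, \eqref{compare} shows that $\tilde S_a\le S_a$ on $[0,\zeta]$ for all $a$.

\emph{Step 3: uniqueness.} Let $S,S'$ be two solutions with parameter $\tau$ and with common initial state and Brownian motions. Since $\min_\Lambda Q>0$, every $\tilde\tau<\tau$ close to $\tau$ is admissible. By Step 1 and the Yamada--Watanabe coupling \citep{K07}, we can enlarge the space so that it carries a solution $\tilde S$ with parameter $\tilde\tau$ and the same Brownian motions. Define $\zeta$ as before, using all three processes.

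By Step 2, up to time $\zeta$ we have $\|S-\tilde S\|_{\ell^1}=|S|-|\tilde S|$. By the last equation in \eqref{cone}, this is a nonnegative submartingale with mean at most $(\tau-\tilde\tau)n$. The same holds for $S'$. By Doob's inequality,
\[
\sup_{t\le\zeta}\big(\|S-\tilde S\|_{\ell^1}+\|S'-\tilde S\|_{\ell^1}\big)\longrightarrow0\qquad\text{in probability as }\tilde\tau\uparrow\tau .
\]
Let $\zeta'$ be the minimum of $n$ and the first time at which $|S|$ or $|S'|$ leaves $(2/n,n)$. It does not depend on $\tilde\tau$. On the event $\zeta<\zeta'$ the supremum above is at least $1/n$, so the probability of this event tends to zero. Hence $S=S'$ on $[0,\zeta']$, and letting $n\to\infty$ proves pathwise uniqueness. Strong existence follows from Step 1 and the Yamada--Watanabe theorem \citep{K07}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Bertola et al.(2014)]{BGS14} Bertola, M., Gekhtman, M. and Szmigielski, J. (2014). Cauchy--Laguerre two-matrix model and the Meijer-G random point field. \emph{Comm. Math. Phys.} \textbf{326}, 111--144.

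\bibitem[Borodin and Olshanski(1998)]{BO98} Borodin, A. and Olshanski, G. (1998). Point processes and the infinite symmetric group. \emph{Math. Res. Lett.} \textbf{5}, 799--816.

\bibitem[Borodin and Olshanski(2005)]{BO05} Borodin, A. and Olshanski, G. (2005). Z-measures on partitions and their scaling limits. \emph{European J. Combin.} \textbf{26}, 795--834.

\bibitem[Borodin and Olshanski(2009)]{BO09} Borodin, A. and Olshanski, G. (2009). Infinite-dimensional diffusions as limits of random walks on partitions. \emph{Probab. Theory Related Fields} \textbf{144}, 281--318.

\bibitem[Costantini et al.(2017)]{Cea17} Costantini, C., De Blasi, P., Ethier, S.N., Ruggiero, M. and Span\`o, D. (2017). Wright--Fisher construction of the two-parameter Poisson--Dirichlet diffusion. \emph{Ann. Appl. Probab.} \textbf{27}, 1923--1950.

\bibitem[Costantini and Ruggiero(2026)]{CR26} Costantini, C. and Ruggiero, M. (2026). Multiple Poisson--Dirichlet diffusions on generalized Kingman simplices. arXiv:2602.20266.

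\bibitem[Dotsenko and Fateev(1985)]{DF85} Dotsenko, V.S. and Fateev, V.A. (1985). Four-point correlation functions and the operator algebra in 2D conformal invariant theories with central charge $c\le1$. \emph{Nuclear Phys. B} \textbf{251}, 691--734.

\bibitem[Ethier(2014)]{E14} Ethier, S.N. (2014). A property of Petrov's diffusion. \emph{Electron. Commun. Probab.} \textbf{19}, no.~65.

\bibitem[Ethier and Kurtz(1981)]{EK81} Ethier, S.N. and Kurtz, T.G. (1981). The infinitely-many-neutral-alleles diffusion model. \emph{Adv. Appl. Probab.} \textbf{13}, 429--452.

\bibitem[Ethier and Kurtz(1986)]{EK86} Ethier, S.N. and Kurtz, T.G. (1986). \emph{Markov Processes: Characterization and Convergence}. Wiley.

\bibitem[Feng and Sun(2010)]{FS10} Feng, S. and Sun, W. (2010). Some diffusion processes associated with two parameter Poisson--Dirichlet distribution and Dirichlet process. \emph{Probab. Theory Related Fields} \textbf{148}, 501--525.

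\bibitem[Fukushima et al.(2011)]{FOT11} Fukushima, M., Oshima, Y. and Takeda, M. (2011). \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed. De Gruyter.

\bibitem[Graczyk and Ma{\l}ecki(2014)]{GM14} Graczyk, P. and Ma{\l}ecki, J. (2014). Strong solutions of non-colliding particle systems. \emph{Electron. J. Probab.} \textbf{19}, no.~119.

\bibitem[Kerov(2000)]{K00} Kerov, S.V. (2000). Anisotropic Young diagrams and Jack symmetric functions. \emph{Funct. Anal. Appl.} \textbf{34}, 41--51.

\bibitem[Kerov et al.(1998)]{KOO98} Kerov, S., Okounkov, A. and Olshanski, G. (1998). The boundary of the Young graph with Jack edge multiplicities. \emph{Int. Math. Res. Not.} \textbf{1998}, 173--199.

\bibitem[Kerov et al.(2004)]{KOV04} Kerov, S., Olshanski, G. and Vershik, A. (2004). Harmonic analysis on the infinite symmetric group. \emph{Invent. Math.} \textbf{158}, 551--642.

\bibitem[Kingman(1975)]{K75} Kingman, J.F.C. (1975). Random discrete distributions. \emph{J. Roy. Statist. Soc. B} \textbf{37}, 1--22.

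\bibitem[Korotkikh(2020)]{K20} Korotkikh, S. (2020). Transition functions of diffusion processes on the Thoma simplex. \emph{Funct. Anal. Appl.} \textbf{54}, 118--134.

\bibitem[Korotkikh(2024)]{K24} Korotkikh, S. (2024). Dirichlet forms of diffusion processes on Thoma simplex. arXiv:2408.03553.

\bibitem[Kurtz(2007)]{K07} Kurtz, T.G. (2007). The Yamada--Watanabe--Engelbert theorem for general stochastic equations and inequalities. \emph{Electron. J. Probab.} \textbf{12}, 951--965.

\bibitem[Macdonald(1995)]{M95} Macdonald, I.G. (1995). \emph{Symmetric Functions and Hall Polynomials}, 2nd ed. Oxford University Press.

\bibitem[Olshanski(2010)]{O10} Olshanski, G. (2010). Anisotropic Young diagrams and infinite-dimensional diffusion processes with the Jack parameter. \emph{Int. Math. Res. Not.} \textbf{2010}, 1102--1166.

\bibitem[Olshanski(2018)]{O18} Olshanski, G. (2018). The topological support of the z-measures on the Thoma simplex. \emph{Funct. Anal. Appl.} \textbf{52}, 308--310.

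\bibitem[Perman et al.(1992)]{PPY92} Perman, M., Pitman, J. and Yor, M. (1992). Size-biased sampling of Poisson point processes and excursions. \emph{Probab. Theory Related Fields} \textbf{92}, 21--39.

\bibitem[Petrov(2009)]{P09} Petrov, L. (2009). Two-parameter family of infinite-dimensional diffusions on the Kingman simplex. \emph{Funct. Anal. Appl.} \textbf{43}, 279--296.

\bibitem[Revuz and Yor(1999)]{RY99} Revuz, D. and Yor, M. (1999). \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer.

\bibitem[Schmuland(1991)]{S91} Schmuland, B. (1991). A result on the infinitely many neutral alleles diffusion model. \emph{J. Appl. Probab.} \textbf{28}, 253--267.

\bibitem[Sergeev and Veselov(2005)]{SV05} Sergeev, A.N. and Veselov, A.P. (2005). Generalised discriminants, deformed Calogero--Moser--Sutherland operators and super-Jack polynomials. \emph{Adv. Math.} \textbf{192}, 341--375.

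\bibitem[Tsai(2016)]{T16} Tsai, L.-C. (2016). Infinite dimensional stochastic differential equations for Dyson's model. \emph{Probab. Theory Related Fields} \textbf{166}, 801--850.

\bibitem[Warren and Yor(1998)]{WY98} Warren, J. and Yor, M. (1998). The Brownian burglar: conditioning Brownian motion by its local time process. In \emph{S\'eminaire de Probabilit\'es XXXII}, 328--342. Springer.

\bibitem[Zhou and Zhou(2026)]{ZZ26} Zhou, L. and Zhou, Y. (2026). Duality of an infinite-dimensional diffusion with the Jack parameter. arXiv:2612.08784.

\end{thebibliography}

\end{document}
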